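\documentclass[12pt, a4paper]{amsart}
\usepackage{mathtools, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[centering, heightrounded]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ri}{\mathcal{R}}

\title[Ground states with point interaction in 3d]{Uniqueness, nondegeneracy, and multiplicity of ground states for 3d-nonlinear scalar field equations with point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of $(-\Delta_\alpha+\lambda)u=u^p$ in $\R^3$, where $-\Delta_\alpha$ is the Laplacian with a point interaction and $1<p<2$. In the plane, Fukaya proved that the positive radial solution is unique and nondegenerate, and he left the three-dimensional case open. We prove both properties if $p\le 7/4$, if $\alpha\le0$, or if $\lambda\ge4(2-p)(4\pi\alpha)^2$. We also show that they fail in general: for $1.99\le p<2$ and $\alpha>0$ there are frequencies with three positive solutions and a frequency with two positive ground states. For $p$ close to $2$ we find the exact number of positive solutions and of ground states at every frequency.
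\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the three-dimensional equation
\begin{equation}\label{eq:sp}
 (-\Delta_\alpha+\lambda)u-|u|^{p-1}u=0,\quad u\in H^1_\alpha(\R^3),
\end{equation}
where $1<p<2$, $\lambda>0$, and $-\Delta_\alpha$ is the Laplacian with a point interaction of parameter $\alpha\in\R$ at the origin. After a rescaling, its positive solutions are the functions $v(|x|)/|x|$, where $v$ solves the Robin problem
\begin{equation}\label{eq:ODE}
 \left\{\begin{aligned}
 &-v''+v-r^{1-p}v^p=0,\quad r>0,\\
 &v>0\text{ on }[0,\infty),\quad v'(0)=bv(0),\quad \lim_{r\to\infty}v(r)=0,
 \end{aligned}\right.
 \qquad b:=\frac{4\pi\alpha}{\sqrt\lambda}.
\end{equation}

Solutions of \eqref{eq:sp} are the profiles of standing waves $e^{i\lambda t}u(x)$ of the equation $i\partial_t\psi=-\Delta_\alpha\psi-|\psi|^{p-1}\psi$, whose Cauchy problem was studied in \cite{CFN}. Ground states were constructed in \cite{ABCT2,FGI} in two dimensions and in \cite{ABCT3} in three. See \cite{PW} for general nonlinearities and \cite{FOR,IR} for the defocusing equation. The work closest to ours is that of Fukaya \cite{Fuk}, who proved that in $\R^2$ the positive radial solution is unique and nondegenerate for all admissible parameters. He pointed out that his proof breaks down in $\R^3$, because the Poho\v{z}aev function on which it rests tends to $-\infty$ at the origin. Boni, Noja, and Scandone \cite{BNS} applied his theorem to isolated singularities in the plane. They expected their conclusions to hold in $\R^3$ as well, and named the open uniqueness problem as the obstacle. We show that the answer to this problem depends on the parameters.

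We first fix the functional setting; see \cite{AGHH}. Let $G_\lambda(x)=e^{-\sqrt\lambda|x|}/(4\pi|x|)$. The form domain and the quadratic form of $-\Delta_\alpha$ are
\begin{gather*}
 H^1_\alpha(\R^3)=\{u=f+qG_\lambda\mid f\in H^1(\R^3),\ q\in\mathbb C\},\\
 \langle(-\Delta_\alpha+\lambda)u,u\rangle
 =\|\nabla f\|_{L^2}^2+\lambda\|f\|_{L^2}^2+\Bigl(\alpha+\frac{\sqrt\lambda}{4\pi}\Bigr)|q|^2 .
\end{gather*}
This form is positive definite exactly when
\[ \lambda>\lambda_\alpha:=(4\pi\min\{\alpha,0\})^2,\quad\text{that is,}\quad b>-1, \]
and $G_\lambda\in L^{p+1}(\R^3)$ exactly when $p<2$. By a solution of \eqref{eq:sp} we mean a critical point of the action
\[ S_\lambda(u):=\frac12\langle(-\Delta_\alpha+\lambda)u,u\rangle-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}. \]
It is \emph{singular} if its charge $q$ is nonzero. A \emph{ground state} is a nontrivial solution of least action, and $\mathcal G_\lambda$ is the set of ground states. A positive solution $u$ is \emph{nondegenerate} if
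\[ L^+:=-\Delta_\alpha+\lambda-pu^{p-1} \]
has trivial kernel in $H^1_\alpha(\R^3;\R)$. We use the following existence result.

\begin{proposition}[\cite{ABCT3}; see also {\cite[Section~2]{BNS}}]\label{prop:ex}
Let $1<p<2$, $\alpha\in\R$, and $\lambda>\lambda_\alpha$. Then $\mathcal G_\lambda$ is nonempty and consists of the minimizers of $S_\lambda$ on the Nehari manifold $\{u\neq0\mid\langle S_\lambda'(u),u\rangle=0\}$. Every ground state is, up to a constant phase, positive and radial.
\end{proposition}

Our first result gives uniqueness and nondegeneracy. No symmetry is assumed.

\begin{theorem}\label{thm:1}
Let $1<p<2$, $\alpha\in\R$, and $\lambda>\lambda_\alpha$. Assume one of the conditions
\[ \textup{(a)}\ \ p\le\tfrac74,\qquad
 \textup{(b)}\ \ \alpha\le0,\qquad
 \textup{(c)}\ \ \lambda\ge4(2-p)(4\pi\alpha)^2 . \]
Then \eqref{eq:sp} has exactly one positive solution $u_\lambda$. It is nondegenerate, and $\mathcal G_\lambda=\{e^{i\vartheta}u_\lambda\mid\vartheta\in\R\}$.
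\end{theorem}

In particular, the conclusion holds for all $p\in(1,2)$ and $\alpha\in\R$ if $\lambda>(4\pi\alpha)^2$. For ground states it holds, in every case, outside a finite set of frequencies.

\begin{theorem}\label{thm:2}
Let $1<p<2$. For each $b>-1$ the equation \eqref{eq:sp} has finitely many positive solutions, and exactly one if $b$ is large. There is a finite set $\Sigma_p$ such that, for $b\notin\Sigma_p$, all positive solutions are nondegenerate and exactly one of them is a ground state.
\end{theorem}

The next theorem shows that exceptions do occur, so that both main theorems of \cite{Fuk} are false in general in three dimensions. Note that for any fixed $\alpha>0$ the parameter $b$ takes all positive values as $\lambda$ varies.

\begin{theorem}\label{thm:3}
\begin{enumerate}
\item Let $1.99\le p<2$. For all $b$ in a nonempty open subinterval of $(0,\infty)$, the equation \eqref{eq:sp} has at least three positive solutions. For some $b>0$ it has two distinct positive ground states.
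\item There are $p_*\in(7/4,1.99)$ and $b>0$ such that, for $p=p_*$, the positive solution of \eqref{eq:sp} is unique and degenerate.
\end{enumerate}
\end{theorem}

Near $p=2$ we obtain a complete description. Let $\hat Q$ be the positive radial solution of $-\Delta \hat Q+\hat Q=\hat Q^2$ in $H^1(\R^3)$. Let $\kappa$ be the largest value of $v(0+)$ among the positive solutions of $-v''+v=v^2/r$ on $(0,\infty)$ that vanish at infinity; we will see that it is finite and attained.

\begin{theorem}\label{thm:4}
There is $p_1<2$ such that for $p_1<p<2$ there are numbers $0<b_-<b_0<b_+$ with the following properties.
\begin{enumerate}
\item The number of positive solutions of \eqref{eq:sp} is three for $b_-<b<b_+$, two for $b=b_\pm$, and one for all other $b>-1$. All of them are nondegenerate, except for one at $b=b_-$ and one at $b=b_+$.
\item The number of positive ground states is two for $b=b_0$ and one for all other $b>-1$.
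\item As $p\uparrow2$,
\[ b_-\sim\frac{2\,\hat Q(0)^{1/2}}{(2-p)^{1/2}},\qquad
 b_0\sim\frac{(4\pi)^{-1/3}\|\hat Q\|_{L^3}}{(2-p)^{2/3}},\qquad
 b_+\sim\frac{\kappa}{2-p}. \]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (c) reads $|b|\le\frac12(2-p)^{-1/2}$. By the asymptotics of $b_-$, it is optimal up to a constant factor as $p\uparrow2$. We do not claim that the exponents $7/4$ and $1.99$ are optimal, and we do not determine for which $p$ between them uniqueness holds at every frequency.
\end{remark}

These theorems decide, for $1<p<2$, the two statements that \cite[Section~2]{BNS} proves in $\R^2$ and expects in $\R^3$. One is true, and the other depends on $p$.

\begin{corollary}\label{cor}
Let $1<p<2$. For all $\alpha\in\R$ and $\lambda>\lambda_\alpha$, the equation \eqref{eq:sp} has infinitely many singular, radial, sign-changing solutions. If $p\le7/4$, every positive solution is a ground state. If $p\ge1.99$ and $\alpha>0$, then for some $\lambda$ there is a positive solution that is not a ground state.
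\end{corollary}

Without point interaction, uniqueness is due to Coffman \cite{Cof}, McLeod and Serrin \cite{MS}, and, in the full range, Kwong \cite{Kwo}. Singular solutions have also been studied with the charge $q$ prescribed in place of $\alpha$. For that problem Naito and Sato \cite{NS} found a maximal charge, below which there are at least two positive solutions.

Our proofs use shooting from infinity. The positive solutions for all $b$ form a single curve $v_c\sim ce^{-r}$, $0<c<c_*$, and we study the function $B(c)=v_c'(0)/v_c(0)$. As in \cite{Cof,Kwo}, this leads to the variation $\partial_cv_c$. The argument then has three main steps.
\begin{itemize}
\item We show that $-u'/(ru)$ decreases along every positive solution (Lemma~\ref{lem:mono}). This yields a lower bound for $u$ in the region where $ru$ increases.
\item The Poho\v{z}aev function of Shioji and Watanabe \cite{SW}, used in \cite{Fuk}, corresponds to one particular barrier for a Riccati equation (Remark~\ref{rem:Poh}). Near the origin, where it has the wrong sign, we replace it by other barriers, which are polynomials in $ru'/u$ and $r^2u^{p-1}$.
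\item As $p\uparrow2$ the weight $r^{1-p}$ ceases to be integrable, and $B(c)$ is dominated by $v_c(0)/(2-p)$. Since $v_c(0)$ vanishes at both ends of the curve, $B$ cannot be monotone.
\end{itemize}

Section~\ref{sec:pre} constructs the curve. Uniqueness is proved in Section~\ref{sec:uniq}, and Section~\ref{sec:nd} completes the proofs of Theorems~\ref{thm:1} and~\ref{thm:2}. Theorem~\ref{thm:3} and Corollary~\ref{cor} are proved in Section~\ref{sec:fail}, and Theorem~\ref{thm:4} in Section~\ref{sec:exact}. The scaling $u(x)=\lambda^{1/(p-1)}\tilde u(\sqrt\lambda x)$ replaces $(\alpha,\lambda)$ by $(\alpha/\sqrt\lambda,1)$. We therefore assume from now on that $\lambda=1$ and $b=4\pi\alpha>-1$, and we write
\[ m:=p-1,\qquad k:=\frac{p+1}2=1+\frac m2 . \]

\section{Preliminaries}\label{sec:pre}

The radial elements of $H^1_\alpha(\R^3)$ are the functions $u=v(|x|)/|x|$ with $v\in H^1(0,\infty)$. For them $q=4\pi v(0)$ and
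\begin{equation}\label{eq:form}
 \langle(-\Delta_\alpha+1)u,u\rangle=4\pi\Bigl(\int_0^\infty(|v'|^2+|v|^2)\,dr+b|v(0)|^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:red}
The nontrivial nonnegative solutions of \eqref{eq:sp} are exactly the functions $v(|x|)/|x|$, where $v\in C^1[0,\infty)\cap C^2(0,\infty)$ solves \eqref{eq:ODE}.
\end{lemma}

\begin{proof}
Let $u=f+qG_1$ be such a solution. The equation says that $(-\Delta+1)f=u^p$ and $(1+b)q=4\pi\int G_1u^p$, so $f>0$ and $q>0$. Choose $l\in[2,3)$ with $l>3p/2$. Since $u\in L^l$, we have $f\in W^{2,l/p}(\R^3)$, so $f$ is continuous and vanishes at infinity. Thus $u\in C^2(\R^3\setminus\{0\})$, $u\to\infty$ at the origin, and $u\to0$ at infinity.

Symmetry follows by the moving plane method \cite{GNN} (compare \cite{BNS}). For $t>0$ put $w_t(x)=u(2t-x_1,x_2,x_3)-u(x)$ on $\{x_1\ge t\}$. This function vanishes on $\{x_1=t\}$ and at infinity, tends to $+\infty$ at $(2t,0,0)$, and satisfies $(-\Delta+1)w_t\ge pu^mw_t$ elsewhere. A negative minimum can therefore occur only in the bounded set $\{pu^m\ge1\}$. Hence $w_t\ge0$ for large $t$. Let $t_0$ be the infimum of the $t>0$ such that $w_{t'}\ge0$ for all $t'\ge t$. If $t_0>0$, then negative minimum points of $w_{t_n}$, for suitable $t_n\uparrow t_0$, accumulate at a point other than $(2t_0,0,0)$ where $w_{t_0}=0$ and $\nabla w_{t_0}=0$. This contradicts the strong maximum principle or Hopf's lemma. So $t_0=0$, and $u$ is radial because the direction was arbitrary.

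By \eqref{eq:form}, $v=ru$ is a weak solution of \eqref{eq:ODE}, and $v\in C^1[0,\infty)$ since $m<1$. Conversely, a solution of \eqref{eq:ODE} decays exponentially and lies in $H^1(0,\infty)$. Then $S_1'(v/r)$ vanishes on radial functions, and hence vanishes by rotation invariance.
\end{proof}

We now shoot from infinity. Here we allow $1<p\le2$, since the endpoint is needed in Section~\ref{sec:exact}. On the space $C_b$ of bounded continuous functions on $[0,\infty)$ define
\[ \K f(r):=\frac12\int_r^\infty(1-e^{-2(t-r)})\,t^{-m}e^{-mt}f(t)\,dt . \]
The kernel lies between $0$ and the integrable function $t^{1-m}e^{-mt}$. Moreover, locally uniformly in $p\in(1,2]$,
\begin{equation}\label{eq:K'}
 |(\K f)'(r)|\le\|f\|_\infty\int_r^\infty t^{-m}e^{-mt}\,dt\le Cr^{-1/2}\|f\|_\infty .
\end{equation}
The function $v=e^{-r}g$ solves $-v''+v=r^{-m}v_+^p$ if
\begin{equation}\label{eq:g}
 g=c-\K(g_+^p).
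\end{equation}

\begin{lemma}\label{lem:shoot}
For $1<p\le2$ and $c\ge0$, the equation \eqref{eq:g} has a unique solution $g=g_c\in C_b$. The following holds.
\begin{enumerate}
\item $g$ and $\partial_cg$ are continuous in $(c,p)$ with values in $C_b$, and they equal $0$ and $1$ at $c=0$.
\item For $c>0$, $g$ increases strictly to $c$. Where $g_c(0)>0$, $g$ is real analytic in $c$, and $\partial_c^2g$ is continuous in $(c,p)$.
\item Every positive solution of $-v''+v=r^{-m}v^p$ on $(0,\infty)$ that vanishes at infinity is $e^{-r}g_c$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any solution satisfies $g\le c$, so we may truncate the nonlinearity at $c$ and solve the Volterra equation by iteration. For $h\in C_b$, the operator $f\mapsto f+\K(hf)$ has an inverse of norm at most $\exp(C\|h\|_\infty)$. Differentiating \eqref{eq:g} gives $g'>0$ for $c>0$. Now (1) and (2) follow from the implicit function theorem. In (3), the maximum principle gives $v=O(e^{-r/2})$. Thus $v$ is a decaying solution of a linear equation $v''=(1-V)v$ with exponentially small $V$. Hence $e^rv$ has a limit $c>0$, and variation of constants gives \eqref{eq:g} for large $r$. Uniqueness for the Cauchy problem completes the proof.
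\end{proof}

We use the notation
\begin{gather*}
 v=v_c:=e^{-r}g_c,\qquad u:=v/r,\qquad V:=u_+^m,\qquad z:=\partial_cv,\\
 y(c):=v_c(0),\qquad L:=-\partial_r^2+1-pV,\qquad W:=vz'-v'z .
\end{gather*}
Primes on functions of $c$ alone denote derivatives in $c$. We have $Lz=0$, $z(0)=y'(c)$, and $e^rz\to1$ as $r\to\infty$. Since $W'=-mVvz$,
\begin{equation}\label{eq:W}
 W(r)=m\int_r^\infty Vvz\,dt .
\end{equation}
By \eqref{eq:K'}, $v'$ and $z'$ are $O(r^{-1/2})$ at the origin, and $v,z\in C^1[0,\infty)$ if $p<2$. If $p=2$ and $z(0)=0$, then $Vz=O(r^{-1/2})$, so again $z\in C^1[0,\infty)$. The same applies to $v$ if $v(0)=0$.

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^p$ in $H^1(\R^3)$. It is unique, it minimizes $\|\phi\|_{H^1}/\|\phi\|_{L^{p+1}}$, and $-\Delta+1-pQ^{m}$ has no radial kernel in $H^1(\R^3)$; see \cite{Kwo,Wei}.

\begin{lemma}\label{lem:c*}
Let $1<p\le2$. The function $y$ has exactly one zero $c_*$ in $(0,\infty)$, and $v_{c_*}=rQ$. We have $y'(c_*)<0$, and $y(c)>0$ if and only if $0<c<c_*$. The number $c_*$ is continuous in $p$.
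\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shoot}, $rQ=v_{c_*}$ for some $c_*>0$. If $c>0$ and $y(c)=0$, then $v_c$ is positive on $(0,\infty)$ and lies in $H_0^1(0,\infty)$, so $v_c/r=Q$ and $c=c_*$. If $y'(c_*)=0$, then $z/r$ would be a radial element of the kernel of $-\Delta+1-pQ^m$. So the zero is simple. The remaining assertions follow from Lemma~\ref{lem:shoot}(1), which gives $y(0)=0$ and $y'(0)=1$.
\end{proof}

For $p<2$ put
\[ B(c):=\frac{v_c'(0)}{y(c)}\quad(0<c<c_*),\qquad
 N(c):=\int_0^\infty r^{-m}v_c^{p+1}\,dr\quad(0<c\le c_*). \]
The preceding lemmas show that \emph{the positive solutions of \eqref{eq:sp} correspond bijectively to the roots of $B(c)=b$}. The action of such a solution is $2\pi mN(c)/(p+1)$.

\begin{lemma}\label{lem:B}
Let $1<p<2$. On $(0,c_*)$ we have
\begin{gather}
 B+1=\frac1y\int_0^\infty r^{-m}e^{-r}v^p\,dr,\label{eq:B}\\
 y^2B'=W(0)=\frac m{p+1}N'.\label{eq:B'}
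\end{gather}
Moreover, $B>-1$, $B(0+)=-1$, and $B(c_*-)=\infty$. The number $W(0)$ is positive for small $c$ and for $c=c_*$, and $B'$ has finitely many zeros.
\end{lemma}

\begin{proof}
Integrating the equation against $e^{-r}$ gives \eqref{eq:B}, and \eqref{eq:B'} follows from \eqref{eq:W}. The limits of $B$ follow from \eqref{eq:B}, since $g\le c$ and $y\sim c$ as $c\downarrow0$, while $y(c_*)=0$. For small $c$ we have $z>0$, so $W(0)>0$. At $c=c_*$ we have $W(0)=-Q(0)y'(c_*)>0$. The analytic function $B'$ is thus positive near both ends of $(0,c_*)$.
\end{proof}

\section{Uniqueness of ground states}\label{sec:uniq}

Our goal in this section is the inequality $W(0)>0$. Fix $1<p\le2$ and $0<c<c_*$, and put
\[ s:=\frac{rv'}v,\qquad\theta:=1-s=-\frac{ru'}u,\qquad\mu:=mr^2V,\qquad\xi:=r^2(V-1). \]
With a dot denoting $r\,d/dr$, the equation gives
\begin{equation}\label{eq:sys}
 \dot s=-\dot\theta=s\theta-\xi,\qquad\dot\mu=(2-m\theta)\mu,\qquad\dot\xi=2\xi-\theta\mu .
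\end{equation}
We have $s,\mu,\xi\to0$ as $r\downarrow0$, and $\theta/r\to1$ as $r\to\infty$.

\begin{lemma}\label{lem:mono}
The function $\theta/r^2$ is positive and strictly decreasing.
\end{lemma}

\begin{proof}
The energy $u'^2-u^2+u^{p+1}/k$ is nonincreasing and tends to $0$. At a critical point of $u$ we therefore have $u^m\ge k>1$ and $u''<0$. Since $u(0+)=\infty$, a local maximum would be preceded by a local minimum. So there is no critical point, and $\theta>0$.

Put $X:=2\theta-\dot\theta=3\theta-\theta^2-\xi$ and $Z:=\mu-2\theta$. By \eqref{eq:sys},
\[ \dot X=(2\theta-1)X+\theta Z,\qquad\dot Z=2X+2Z-m\theta\mu . \]
We must show $X>0$, and we know $X(0+)=2$. Suppose that $X$ has a first zero $a$. Then $\dot X(a)\le0$, so $Z(a)\le0$. The linear system above has positive off-diagonal coefficients and a nonpositive source term. Hence $X,Z\le0$ on $[a,\infty)$. Then $\theta/r^2$ is positive and nondecreasing on $[a,\infty)$, although it tends to $0$.
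\end{proof}

\begin{lemma}\label{lem:E}
For all $r>0$,
\begin{equation}\label{eq:E}
 E:=2k(s^2+\xi)-\mu>\frac\mu{k\theta}.
\end{equation}
There is $r_1\ge0$ such that $v'>0$ on $(0,r_1)$ and $v'<0$ on $(r_1,\infty)$. On $(0,r_1]$ we have $0\le s<1$ and
\begin{equation}\label{eq:inner}
 V>k^2,\qquad\xi>\gamma\mu,\qquad\text{where }\gamma:=\frac{1-k^{-2}}m=\frac{4+m}{(2+m)^2}.
\end{equation}
If $p<2$ and $r_1>0$, then $B(c)>0$.
\end{lemma}

\begin{proof}
The function $Ev^2/(2kr^2)=v'^2-v^2+Vv^2/k$ vanishes at infinity and has derivative $-(m/k)ru^{p+1}$. Lemma~\ref{lem:mono} gives $tu(t)>-r^2u'(t)/\theta(r)$ for $t>r$. Hence
\[ E(r)=\frac{2m}{u(r)^2}\int_r^\infty tu^{p+1}\,dt>\frac{2m}{u(r)^2}\cdot\frac{r^2u(r)^{p+1}}{2k\theta(r)}, \]
which is \eqref{eq:E}. At a critical point $r>0$ of $v$, this inequality reads $2(V-k)>mV/k$, that is, $V>k^2$. In particular $v''<0$ there. So $v$ has at most one critical point $r_1>0$, and we put $r_1=0$ if there is none. Since $V$ is decreasing, \eqref{eq:inner} follows. Finally, $v$ is strictly concave on $(0,r_1)$, which gives the last assertion.
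\end{proof}

Note that $\gamma$ decreases in $m$, and that $\gamma>\frac23$ for $m\le\frac12$, $\gamma>\frac58$ for $m\le\frac34$, and $\gamma\ge\frac59$ for $m\le1$.

For $\tau\in C^1(0,\infty)$ we define
\[ \Ri[\tau]:=\tau(1+2s-m\theta-\tau)-\mu-\dot\tau . \]
Put $\rho:=Vv^2$. Then $\dot\rho=(2s-m\theta)\rho$ and $(W'/\rho)'=-m(z/v)'=-\mu W/(r^2\rho)$. If $Y>0$ solves $\dot Y=\tau Y$, it follows that
\begin{equation}\label{eq:Phi}
 \Phi:=\frac{W'Y-WY'}\rho=\frac{Y(\dot W-\tau W)}{r\rho}
 \quad\text{satisfies}\quad
 \Phi'=\frac{YW}{r^2\rho}\,\Ri[\tau].
\end{equation}
We say that \emph{$\tau$ dominates at $r$} if $W(r)>0$ and $\dot W(r)<\tau(r)W(r)$. The next lemma is a form of Sturm's comparison theorem.

\begin{lemma}\label{lem:comp}
Suppose that $\tau$ dominates at $a>0$.
\begin{enumerate}
\item If $0<a'<a$ and $\Ri[\tau]\ge0$ on $[a',a]$, then $\tau$ dominates on $[a',a]$.
\item If $p<2$, $\Ri[\tau]\ge0$ on $(0,a]$, and $\tau(0+)\in(0,\infty)$, then $W(0)>0$.
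\end{enumerate}
\end{lemma}

\begin{proof}
On any interval $(r,a]$ where $W>0$ and $\Ri[\tau]\ge0$, we have $\Phi\le\Phi(a)<0$. So $W/Y$ is decreasing there, and $W$ cannot vanish at $r$ if $r>0$. This proves (1).

In (2) we obtain $W(0)\ge0$ and $\Phi\le\Phi(a)<0$ on $(0,a]$. If $W(0)=0$, then $W$ and $\dot W$ are $O(r^{1-m})$ as $r\downarrow0$, while $r\rho\sim y^{p+1}r^{1-m}$ and $Y\to0$. Thus $\Phi\to0$, a contradiction.
\end{proof}

We first treat the region where $v$ decreases.

\begin{lemma}\label{lem:outer}
Assume either that $\sigma=0$, or that
\[ \tfrac12\le m\le\tfrac34,\qquad0<\sigma\le\tfrac7{16},\qquad r_1>0,\qquad\mu(r_1)\ge2\sigma+\tfrac12 . \]
Then $2ks-\sigma$ dominates at every $r>0$ with $r\ge r_1$. In particular, $W>0$ and $z>0$ at all such $r$.
\end{lemma}

\begin{proof}
Since $1+2s-m\theta=1-m+2ks$, we find from \eqref{eq:sys} that
\begin{equation}\label{eq:Rout}
 \Ri[2ks-\sigma]=E+2k(\theta-1)(m-\sigma)-\sigma(1-m+\sigma).
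\end{equation}
We claim that this is positive for $r\ge r_1$, where $\theta\ge1$. For $\sigma=0$ this follows from \eqref{eq:E}. In the other case $\sigma(1-m+\sigma)\le\frac{15}{16}\sigma\le\frac{105}{256}$. If $\theta(r)\ge2/m$, then
\[ 2k(\theta-1)(m-\sigma)\ge(4-m^2)\Bigl(1-\frac\sigma m\Bigr)\ge\frac{55}{16}\cdot\frac18>\frac{105}{256}. \]
Suppose that $\theta(r)\le2/m$. As $2k\dot\theta=E+\mu-2ks>0$ on $[r_1,\infty)$, we have $\theta\le2/m$ on $[r_1,r]$, and so $\mu(r)\ge\mu(r_1)$. Using $m-\sigma\ge\frac1{16}$ and $k\le\frac{11}8$, we obtain
\[ E+2k(\theta-1)(m-\sigma)\ge\frac{2\sigma+\frac12}{k\theta}+\frac{k\theta}8-\frac k8
 \ge\sqrt{\sigma+\tfrac14}-\frac{11}{64}\ge\sigma+\frac5{64}. \]
This proves the claim.

We may take $Y=r^{-\sigma}v^{p+1}$, so that $Y/\rho=r^{m-\sigma}$. By \eqref{eq:W}, $W$ is positive for large $r$, and $W$ and $W'$ decay exponentially. Hence $\Phi$ is eventually strictly increasing and tends to $0$. Thus $2ks-\sigma$ dominates for large $r$, and Lemma~\ref{lem:comp}(1) applies. Taking $\sigma=0$ gives $W'<0$, that is, $z>0$.
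\end{proof}

\begin{remark}\label{rem:Poh}
For $\sigma=m(m+2)/(m+4)$, the expression \eqref{eq:Rout} is a positive multiple of the Poho\v{z}aev function of \cite{SW,Fuk}. Its limit at $r=0$ is negative. This is the obstruction found in \cite{Fuk}, and it is why other barriers are needed on $(0,r_1]$.
\end{remark}

\begin{proposition}\label{prop:main}
Let $1<p<2$ and $0<c<c_*$. If $m\le\frac34$, or if $B(c)\le\frac12(1-m)^{-1/2}$, then $B'(c)>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:B'} we must show $W(0)>0$. If $r_1=0$, this follows from Lemma~\ref{lem:outer} and \eqref{eq:W}. So let $r_1>0$. We work on $(0,r_1]$, where $0\le s<1$.

\smallskip\noindent\textbf{Case 1:} $m\le\frac12$.
Take $\tau=\frac3{14}+\frac32s$. Since $\tau>0$, $1+2s-m\theta\ge\frac12+\frac52s$, and $\frac32\xi\ge\mu$, we have
\[ \Ri[\tau]\ge\Bigl(\frac3{14}+\frac32s\Bigr)\Bigl(\frac27+s\Bigr)-\frac32s(1-s)=3\Bigl(s-\frac17\Bigr)^2\ge0 . \]
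By Lemma~\ref{lem:outer} with $\sigma=0$, $\tau$ dominates at $r_1$. Lemma~\ref{lem:comp}(2) gives $W(0)>0$.

\smallskip\noindent\textbf{Case 2:} $\frac12\le m\le\frac34$.
Now $\xi\ge\frac58\mu$. Put
\[ P(s):=\frac14+\frac s2+s^2,\qquad\tau_1:=P(s)-\frac{\mu\theta}2,\qquad\tau_2:=\frac94s-\frac7{16}. \]
From \eqref{eq:sys} we compute
\begin{multline*}
 \Ri[\tau_1]=P(1+2s-m\theta-P)-P's\theta\\
 +\frac{\mu\theta}2(1-3s+2P)-\mu+\Bigl(P'+\frac\mu2\Bigr)\xi-\frac{\mu^2\theta^2}4 ,
\end{multline*}
where $P'=\frac12+2s$. Inserting $m\le\frac34$ and $\xi\ge\frac58\mu$, we obtain
\[ \Ri[\tau_1]\ge\frac s{16}(1-10s+60s^2-16s^3)+\mu\Bigl(\Bigl(s-\frac14\Bigr)^2+s^2\theta\Bigr)+\mu^2\Bigl(\frac5{16}-\frac{\theta^2}4\Bigr). \]
The cubic is at least $1-10s+44s^2>0$. Hence
\begin{equation}\label{eq:tau1}
 \Ri[\tau_1]\ge0\quad\text{on }(0,r_1].
\end{equation}

Next we show that
\begin{equation}\label{eq:tau2}
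 \Ri[\tau_2]>0\quad\text{at every point of $(0,r_1]$ where }\tau_1\le\tau_2 .
\end{equation}
We have $\Ri[\tau_2]\ge A_m+\frac{13}{32}\mu$, where $A_m:=\tau_2(1+2s-m\theta-\tau_2)-\frac94s\theta$. For fixed $s$ this is affine in $m$, so $A_m\ge\min\{A_{1/2},A_{3/4}\}$. In terms of $d:=4s-1\in[-1,3)$,
\[ 256A_{1/2}=45d^2+74d-76,\qquad256A_{3/4}=54d^2+49d-82 . \]
Both are positive for $d\ge1$. Let $|d|\le1$. We have $\theta=(3-d)/4$, and $\tau_1\le\tau_2$ means $\mu\theta\ge(d^2-5d+5)/8$. Therefore
\begin{align*}
 1024\,\theta\bigl(A_{1/2}+\tfrac{13}{32}\mu\bigr)&\ge32+38d+113d^2-45d^3\ge32+38d+68d^2,\\
 1024\,\theta\bigl(A_{3/4}+\tfrac{13}{32}\mu\bigr)&\ge14-31d+165d^2-54d^3\ge14-31d+111d^2 .
\end{align*}
Both quadratics have negative discriminant, and \eqref{eq:tau2} follows.

Since $\tau_1(0+)=\frac14$, by \eqref{eq:tau1} and Lemma~\ref{lem:comp}(2) it suffices to find one point of $(0,r_1]$ at which $\tau_1$ dominates. Put $\sigma_1:=-\tau_1(r_1)=\frac12\mu(r_1)-\frac14$. If $\sigma_1\le\frac7{16}$, then $\tau_1$ dominates at $r_1$ by Lemma~\ref{lem:outer} with $\sigma=\max\{\sigma_1,0\}$. If $\sigma_1>\frac7{16}$, the same lemma with $\sigma=\frac7{16}$ shows that $\tau_2$ dominates at $r_1$. In this case $\tau_1<\tau_2$ at $r_1$, whereas $\tau_1>\tau_2$ near $0$. Let $r_2$ be the largest point of $(0,r_1)$ where $\tau_1=\tau_2$. By \eqref{eq:tau2} and Lemma~\ref{lem:comp}(1), $\tau_2$ dominates at $r_2$, and hence so does $\tau_1$.

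\smallskip\noindent\textbf{Case 3:} $m>\frac34$ and $0<B\le\frac12(1-m)^{-1/2}$.
Integrating $(v'/v)'=1-V-(v'/v)^2$ and using \eqref{eq:inner}, we get
\begin{equation}\label{eq:intV}
 B\ge(1-k^{-2})\int_0^{r_1}V\,dr=\gamma m\int_0^{r_1}V\,dr .
\end{equation}
On $[0,r_1]$ the function $v$ is increasing and concave, so $v(r)\ge y\ge v(r_1)/(1+Br_1)$. Thus $V(r)\ge k^2(r_1/r)^m/(1+Br_1)$, and \eqref{eq:intV} yields
\[ \frac{Br_1}{1+Br_1}\le\frac{(1-m)B^2}{k^2-1}\le\frac1{4m}\le\frac13 . \]
Hence $Br_1\le\frac12$, and by \eqref{eq:intV} again, $mr_1\int_0^{r_1}V\,dr\le\frac9{10}$.

Suppose that $W(0)\le0$. By Lemma~\ref{lem:outer}, $W$ has a largest zero $a\in[0,r_1)$, and $w:=z/v$ is positive at $r_1$. Since $w'=W/v^2$, the function $w$ increases on $[a,r_1]$. From $W(r)=-m\int_a^rVv^2w\,dt$ we infer that $w(a)<0$ and
\[ w'(r)\le m|w(a)|\int_0^{r_1}V\,dt,\quad a<r\le r_1 . \]
So $|w(a)|<w(r_1)-w(a)\le\frac9{10}|w(a)|$, which is absurd.
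\end{proof}

\begin{proof}[Proof of the uniqueness in Theorem~\ref{thm:1}]
Under any of (a)--(c), Proposition~\ref{prop:main} gives $B'>0$ at every root of $B(c)=b$. There is thus at most one root, and there is one by Lemma~\ref{lem:B}. The description of $\mathcal G_\lambda$ follows from Proposition~\ref{prop:ex}.
\end{proof}

\section{Nondegeneracy}\label{sec:nd}

As in \cite{Wei,Fuk}, we expand in spherical harmonics and use $u'$ to handle the nonradial modes. The observation that the singularity of $u'$ removes the translation modes is taken from \cite{Fuk}.

\begin{lemma}\label{lem:nd}
Let $1<p<2$ and $B(c)=b$. The solution $u=v_c/r$ is nondegenerate if and only if $B'(c)\ne0$.
\end{lemma}

\begin{proof}
Let $(e_j)_{j\ge0}$ be a real orthonormal basis of eigenfunctions of $-\Delta_{S^2}$, with eigenvalues $\nu_0=0$ and $\nu_j\ge2$ for $j\ge1$. Write $w\in H^1_\alpha(\R^3;\R)$ as $\sum_jr^{-1}w_j(r)e_j$. Then $w_0\in H^1(0,\infty)$, and $w_j\in H^1_0(0,\infty)$ for $j\ge1$ because $G_1$ is radial. The equation $L^+w=0$ decouples.

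By \eqref{eq:form}, its radial part is $Lw_0=0$ with $w_0'(0)=bw_0(0)$. The solutions of $Lw_0=0$ in $H^1(0,\infty)$ are the multiples of $z$, and $z'(0)-bz(0)=yB'(c)$. So the radial kernel is trivial if and only if $B'(c)\neq0$.

For $j\ge1$, the equation implies $\mathfrak q(w_j)\le0$, where
\[ \mathfrak q(f):=\int_0^\infty\Bigl(f'^2+\Bigl(\frac2{r^2}+1-pV\Bigr)f^2\Bigr)dr . \]
The positive function $\phi:=-ru'$ solves $(L+2r^{-2})\phi=0$. Hence $\mathfrak q(f)=\int\phi^2|(f/\phi)'|^2$ for $f\in C_c^\infty(0,\infty)$. By Hardy's inequality $\mathfrak q$ is continuous on $H^1_0(0,\infty)$, so density and Fatou's lemma give $\int\phi^2|(w_j/\phi)'|^2\le\mathfrak q(w_j)\le0$. Thus $w_j$ is a multiple of $\phi$. Since $\phi\sim y/r$ as $r\downarrow0$, we conclude that $w_j=0$.
\end{proof}

Together with Proposition~\ref{prop:main}, this completes the proof of Theorem~\ref{thm:1}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
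By Lemma~\ref{lem:B}, the interval $(0,c_*)$ splits into finitely many intervals on which $B$ is strictly monotone, and $B$ is unbounded only on the last one. This gives the first assertion.

Let $I$ be one of the finitely many components of the set of regular values of $B$ in $(-1,\infty)$. For $b\in I$ the roots of $B(c)=b$ are smooth functions $c_1(b)<\dots<c_n(b)$, and the corresponding solutions are nondegenerate by Lemma~\ref{lem:nd}. By \eqref{eq:B'},
\begin{equation}\label{eq:dN}
 \frac d{db}N(c_i(b))=\frac{p+1}m\,y(c_i(b))^2 .
\end{equation}
Since $r^{-m}$ is integrable near $0$, a solution of \eqref{eq:ODE} is determined by $v(0)$ and $v'(0)$. Therefore
\begin{equation}\label{eq:yneq}
 y(c_i(b))\ne y(c_j(b))\quad\text{for }i\ne j .
\end{equation}
So $N(c_i)-N(c_j)$ is strictly monotone on $I$ and has at most one zero. We take for $\Sigma_p$ the set of all these zeros together with the critical values of $B$.
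\end{proof}

\section{Failure of uniqueness and nondegeneracy}\label{sec:fail}

We begin by determining the shape of the function $y$.

\begin{lemma}\label{lem:zero}
For $1<p\le2$ and $0<c<c_*$, the function $z$ has at most one zero in $[0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:outer}, $z$ has consecutive zeros $0\le a_1<a_2<r_1$. Let $\tilde z=\pm z$ be positive between them. The function $\phi:=rv'$ is positive on $(0,r_1)$, and there
\[ L\phi=\bigl((2-m)V-2\bigr)v>0 \]
by \eqref{eq:inner}, because $(2-m)k^2=2+\frac m4(4-2m-m^2)>2$. Hence
\[ 0<\int_{a_1}^{a_2}\tilde zL\phi\,dr=\bigl[\tilde z'\phi-\tilde z\phi'\bigr]_{a_1}^{a_2}\le0, \]
a contradiction. If $a_1=0$, the boundary term there vanishes, since $z\in C^1[0,\infty)$, $\phi=O(r^{1/2})$, and $\phi'=O(r^{-1/2})$.
\end{proof}

The next two lemmas use the classical convexity argument at a turning point \cite{CR}.

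\begin{lemma}\label{lem:y}
Let $1<p\le2$. Then $y$ has exactly one critical point $c_0$ in $(0,c_*)$, and $y''(c_0)<0$. If $p<2$, then $B'>0$ on $(0,c_0]$.
\end{lemma}

\begin{proof}
Let $y'(c)=0$. Then $z(0)=0$, and $z>0$ on $(0,\infty)$ by Lemma~\ref{lem:zero}. If $h\in C_b\cap C^2(0,\infty)$ satisfies $Lh\ge0$ and $|h'|\le Cr^{-1/2}$, integration by parts gives
\begin{equation}\label{eq:green}
 \int_0^\infty zLh\,dr=-z'(0)h(0).
\end{equation}
Take $h=\partial_c^2v$, for which $Lh=pmr^{-m}v^{m-1}z^2>0$. Since $z'(0)\ge0$, we obtain $z'(0)>0$ and $y''(c)=h(0)<0$. So $y$ has at most one critical point, and it has one because $y(0)=y(c_*)=0$.

For $c\le c_0$ we have $z(0)\ge0$. As $z$ is positive at infinity and changes sign at each positive zero, Lemma~\ref{lem:zero} gives $z>0$ on $(0,\infty)$. Thus $W(0)>0$ if $p<2$.
\end{proof}

\begin{lemma}\label{lem:N}
If $1.99\le p<2$, then $N(c_0)>N(c_*)$. In particular, $B'$ takes negative values.
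\end{lemma}

\begin{proof}
Put $\eps:=2-p\le0.01$, $\bar g:=\frac23+\frac32r^{2/3}$, and $\bar v:=e^{-r}\bar g$. We claim that
\begin{equation}\label{eq:super}
 -\bar v''+\bar v\ge r^{-m}\bar v^p .
\end{equation}
The left side is $\frac13r^{-4/3}(1+6r)e^{-r}$. Since $r/\bar v\le\frac23r^{1/3}e^r\le e^{2r}$, the right side is $r^{-1}\bar v^2(r/\bar v)^\eps\le r^{-1}\bar g^2e^{-1.98r}$. So it suffices to show $3r^{1/3}\bar g^2\le(1+6r)e^{0.98r}$. The tangent lines at $r=\frac8{27}$ give $r^{1/3}\le\frac49+\frac34r$ and $r^{2/3}\le\frac4{27}+r$. Hence
\begin{gather*}
 3r^{1/3}\bar g^2=\tfrac43r^{1/3}+6r+\tfrac{27}4r^{5/3}\le0.6+8r+6.75r^2,\\
 (1+6r)e^{0.98r}\ge1+6.98r+6.36r^2+2.88r^3 .
\end{gather*}
As $r^3\ge r^2-r/4$, the difference is at least $0.4-1.74r+2.49r^2>0$. This proves \eqref{eq:super}.

Let $c=c_0$. By \eqref{eq:super} and convexity, $h=\bar v-v$ satisfies $Lh\ge0$. Since $z'(0)>0$, the identity \eqref{eq:green} gives $y(c_0)\ge\frac23$. Using $g\ge y$ and $\Gamma(1+\eps)\ge1-\eps$, we obtain
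\[ N(c_0)\ge\Bigl(\frac23\Bigr)^3\int_0^\infty r^{\eps-1}e^{-3r}\,dr=\frac8{27}\,\Gamma(\eps)3^{-\eps}\ge\frac8{27}\cdot99\cdot0.98>28 . \]
On the other hand, $4\pi N(c_*)=\|Q\|_{L^{p+1}}^{p+1}=\|Q\|_{H^1}^2$. Comparing the minimizer $Q$ with $e^{-|x|}$ gives $N(c_*)^{m/(p+1)}\le\frac12\bigl((p+1)^3/2\bigr)^{2/(p+1)}$. Therefore
\[ N(c_*)\le\frac12\Bigl(\frac{(p+1)^3}4\Bigr)^{2/m}\le\frac12\Bigl(\frac{27}4\Bigr)^{2.03}<25 . \]
The last assertion follows from \eqref{eq:B'}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
(1) By Lemma~\ref{lem:N} there are $c'<c''$ with $B(c')>B(c'')$. By Lemma~\ref{lem:B}, each $b\in(B(c''),B(c'))$ is attained in each of the intervals $(0,c')$, $(c',c'')$, and $(c'',c_*)$.

Suppose that for every $b>-1$ there is only one positive ground state, with parameter $c(b)$. By Proposition~\ref{prop:ex} and \eqref{eq:form},
\[ N(c(b))^{m/(p+1)}=\inf_{0\ne h\in H^1(0,\infty)}
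 \frac{\int_0^\infty(h'^2+h^2)\,dr+bh(0)^2}{\bigl(\int_0^\infty r^{-m}|h|^{p+1}\,dr\bigr)^{2/(p+1)}} . \]
This is concave in $b$, hence continuous. The map $B\colon(0,c_*)\to(-1,\infty)$ is proper. So if $b_n\to b$, every limit point of $c(b_n)$ lies in $(0,c_*)$ and gives a ground state for $b$. It follows that $c(\cdot)$ is continuous. From $B(c(b))=b$ we see that $c(b)\to0$ as $b\downarrow-1$ and $c(b)\to c_*$ as $b\to\infty$. Thus $c(\cdot)$ maps onto $(0,c_*)$, and $B$ is injective. This is a contradiction. All the values of $b$ obtained here are positive by Theorem~\ref{thm:1}.

(2) Let $\mathcal P$ be the set of $p\in(1,2)$ for which $B'$ takes a negative value. It is open, since $W(0)$ is continuous in $(c,p)$ by \eqref{eq:W}, and $c_*$ is continuous in $p$. It contains $1.99$ and does not meet $(1,7/4]$. So $p_*:=\inf\mathcal P$ lies in $[7/4,1.99)$ and not in $\mathcal P$. For $p=p_*$ we have $B'\ge0$ with finitely many zeros, so the positive solution is unique for every $b$.

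Choose $p_n\to p_*$ and $c_n\in(0,c_*(p_n))$ with $W(0)<0$, and assume that $c_n\to\bar c\in[0,c_*(p_*)]$. If $\bar c=0$, then $z>0$ for large $n$ by Lemma~\ref{lem:shoot}(1), which contradicts $W(0)<0$. Since $W(0)\le0$ at $(\bar c,p_*)$, Lemma~\ref{lem:B} excludes $\bar c=c_*(p_*)$. Hence $B'(\bar c)=0$, and the solution for $b=B(\bar c)$ is degenerate by Lemma~\ref{lem:nd}. Theorem~\ref{thm:1} shows that $p_*>7/4$ and $b>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $1<p<2$, $\alpha\in\R$, and $\lambda>\lambda_\alpha$, the action has infinitely many real, singular, radial critical points \cite[Section~2]{BNS}. By Lemma~\ref{lem:red} and Theorem~\ref{thm:2}, only finitely many of them have one sign. The second assertion is contained in Theorem~\ref{thm:1}. For the third, take $b\notin\Sigma_p$ in the interval of Theorem~\ref{thm:3}(1).
\end{proof}

\section{Exact multiplicity near the endpoint exponent}\label{sec:exact}

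Let $3/2\le p\le2$ and $\eps:=2-p$. Constants $C$ are independent of $p$ and of $c\in(0,c_*)$; recall that $c_*$ is bounded by Lemma~\ref{lem:c*}. A hat marks the objects belonging to $p=2$. By Lemmas~\ref{lem:shoot}, \ref{lem:c*}, and~\ref{lem:y}, we have $\kappa=\hat y(\hat c_0)$.

We isolate the divergent parts of $B$ and $N$. For $p<2$, the formula \eqref{eq:B} and the definition of $N$ give
\begin{equation}\label{eq:split}
 B+1=\Lambda y^m+\frac Dy,\qquad N=\Lambda y^{p+1}+\widetilde D,
\end{equation}
where $\Lambda:=\Gamma(\eps)(p+1)^{-\eps}\sim1/\eps$ and
\[ D:=\int_0^\infty r^{\eps-1}e^{-(p+1)r}(g^p-y^p)\,dr,\quad
 \widetilde D:=\int_0^\infty r^{\eps-1}e^{-(p+1)r}(g^{p+1}-y^{p+1})\,dr . \]

\begin{lemma}\label{lem:D}
The functions $D$ and $\widetilde D$ are nonnegative and continuous on the set $\{3/2\le p\le2,\ 0\le c\le c_*\}$. They vanish at $c=0$, and at $(c,p)=(\hat c_*,2)$ they equal $\hat Q(0)$ and $M:=\|\hat Q\|_{L^3}^3/(4\pi)$, respectively. For $0<c<c_*$,
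\[ D\le Cc^p,\qquad|D'|\le Cc^m,\qquad|y''|+y|D''|\le Cy^{-\eps}. \]
\end{lemma}

\begin{proof}
The functions $g_{(1)}:=\partial_cg$ and $g_{(2)}:=\partial_c^2g$ satisfy
\[ g_{(1)}=1-\K(pg^mg_{(1)}),\qquad g_{(2)}=-\K(pg^mg_{(2)}+pmg^{-\eps}g_{(1)}^2). \]
Since $y\le g\le c$, we get $|g_{(1)}|\le C$ and $|g_{(2)}|\le Cy^{-\eps}$. Then \eqref{eq:K'} yields
\[ |g-y|\le Ccr^{1/2},\qquad|g_{(1)}-y'|\le Cc^mr^{1/2},\qquad|g_{(2)}-y''|\le Cy^{-\eps}r^{1/2}. \]
In particular $|g^m-y^m|\le Cc^mr^{m/2}$ and $|g^{-\eps}-y^{-\eps}|\le Cy^{-1-\eps}r^{1/2}$. The bounds follow by differentiating under the integral sign, and the continuity by dominated convergence. At $(\hat c_*,2)$ we have $y=0$ and $g=re^r\hat Q$. So $D=\int_{\R^3}G_1\hat Q^2\,dx=\hat Q(0)$ and $\widetilde D=\int_0^\infty r^2\hat Q^3\,dr=M$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $p_n\uparrow2$, let $c_n$ be a critical point of $B$ for $p=p_n$, and suppose that $c_n\to\bar c$. Then one of the following holds.
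\begin{enumerate}
\item $\bar c=\hat c_0$, $B''(c_n)<0$ for large $n$, and $B(c_n)\sim\kappa/\eps$.
\item $\bar c=\hat c_*$, $B''(c_n)>0$ for large $n$, $y(c_n)^2\sim\hat Q(0)\eps$, and $B(c_n)\sim2(\hat Q(0)/\eps)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All functions are evaluated at $(c_n,p_n)$. Differentiating \eqref{eq:split} and using $B'=0$, we find
\begin{align}
 0=y^2B'&=y'(m\Lambda y^p-D)+yD',\label{eq:F}\\
 y^2B''&=y''(m\Lambda y^p-D)+pm\Lambda y^my'^2+yD''.\label{eq:F'}
\end{align}

\noindent\textbf{Case 1:} $\bar c=0$.
Then $y'\to1$ and $y/c_n\to1$. By Lemma~\ref{lem:D}, the right side of \eqref{eq:F} is at least $c_n^{p}(\Lambda/2-C)>0$ for large $n$. So this case does not occur.

\noindent\textbf{Case 2:} $0<\bar c<\hat c_*$.
Then $y\to\hat y(\bar c)>0$, and \eqref{eq:F} forces $y'\to0$. Lemma~\ref{lem:y} gives $\bar c=\hat c_0$. By \eqref{eq:F'}, $y^2B''/\Lambda\to\kappa^2\hat y''(\hat c_0)<0$. By \eqref{eq:split}, $B/\Lambda\to\kappa$.

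\noindent\textbf{Case 3:} $\bar c=\hat c_*$.
Then $y\to0$, $y'\to\hat y'(\hat c_*)<0$, and $D\to\hat Q(0)$. So \eqref{eq:F} gives $\Lambda y^p\to\hat Q(0)$. This implies $y^\eps\to1$ and $y^2\sim\hat Q(0)\eps$. The first and third terms in \eqref{eq:F'} are bounded by Lemma~\ref{lem:D}, while the second tends to $+\infty$. Finally, $B+1=(\Lambda y^p+D)/y\sim2\hat Q(0)/y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Fix $c^\sharp\in(\hat c_0,\hat c_*)$. By \eqref{eq:split}, $B'(c^\sharp)/\Lambda\to\hat y'(c^\sharp)<0$ as $p\uparrow2$. Let $p$ be close to $2$. Since $B'$ is positive near $0$ and near $c_*$, the function $B$ has a critical point on each side of $c^\sharp$. By Lemma~\ref{lem:crit} and compactness, $B''<0$ at all critical points to the left of $c^\sharp$, and $B''>0$ at all those to the right. So there are exactly two: a local maximum $c^+<c^\sharp$ and a local minimum $c^->c^\sharp$. Put $b_\pm:=B(c^\pm)$. Assertion (1) follows from Lemmas~\ref{lem:B} and~\ref{lem:nd}, and the asymptotics of $b_\pm$ from Lemma~\ref{lem:crit}.

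For $b_-\le b\le b_+$, denote the roots of $B(c)=b$ by $c_1\le c^+\le c_2\le c^-\le c_3$, and put $N_i:=N(c_i)$. We have $c_2=c_3$ at $b_-$ and $c_1=c_2$ at $b_+$. Lemma~\ref{lem:y} gives $c^+>c_0$, so
\[ y(c_1)>y(c_2)>y(c_3) \]
for $b$ slightly below $b_+$. By \eqref{eq:yneq} this holds on all of $(b_-,b_+)$. In view of \eqref{eq:dN}, the differences $N_1-N_2$, $N_2-N_3$, and $N_1-N_3$ are strictly increasing in $b$. Hence $N_1<N_2$ on $[b_-,b_+)$ and $N_3<N_2$ on $(b_-,b_+]$. In particular, $N_1-N_3$ is negative at $b_-$ and positive at $b_+$, so it has a unique zero $b_0$. The positive ground state is given by $c_1$ for $b<b_0$, by $c_3$ for $b>b_0$, and by both for $b=b_0$. This proves (2).

It remains to let $p\uparrow2$ with $b=b_0$. Since $c_3>c^-$, Lemmas~\ref{lem:y} and~\ref{lem:crit} give $c_3\to\hat c_*$ and $y(c_3)=O(\eps^{1/2})$. By \eqref{eq:split} and Lemma~\ref{lem:D}, $N_1=N_3\to M$. Then $\Lambda y(c_1)^{p+1}$ is bounded, so $y(c_1)\to0$. As $c_1<c^+\to\hat c_0$, this forces $c_1\to0$. Consequently $\Lambda y(c_1)^{p+1}\to M$, which gives $y(c_1)^\eps\to1$ and $y(c_1)\sim(M\eps)^{1/3}$. We conclude that
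\[ b_0+1=\Lambda y(c_1)^m+O(c_1^m)\sim M^{1/3}\eps^{-2/3}. \qedhere \]
\end{proof}

\end{document}
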